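# Strictly nonergodic dynamics at almost every density in the Gross–Pitaevskii lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The plane of norm and energy densities of the Gross–Pitaevskii lattice splits into a Gibbs and a nonGibbs phase. Simulations have placed a crossover to weakly nonergodic dynamics inside the latter. We prove that the dynamics is strictly nonergodic in both. For almost every pair of densities above the ground state, and for all sufficiently long rings, the microcanonical surface contains a set of invariant tori of positive measure on which a hot spot lives forever. The densities need not be close to an integrable limit. The tori surround an exact two-frequency solution, a tall breather on a cold condensate, which we construct and prove linearly stable at every pair of densities. The excursions off the equilibrium manifolds that do end have a finite mean duration, so the divergence of this mean cannot serve as a test of nonergodicity.

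---

Statistical mechanics replaces time averages by phase space averages. The best understood obstruction to this step is the survival of invariant tori near an integrable limit, as established by Kolmogorov–Arnold–Moser (KAM) theory [1]. For lattices, the known theorems need a small parameter, such as a coupling that decreases with the volume [2], or amplitudes, masses or interactions that decay in space [3,4]. They do not apply to a long homogeneous chain at prescribed densities of order one.

The Gross–Pitaevskii (GP) lattice is a natural place to ask what happens there. Its Gibbs distributions cover only a part of the density plane [5]. In the remaining nonGibbs part, entropy favors condensing the excess energy into a hot spot [6], and tall hot spots relax very slowly in simulations [7]. Arezzo and Scardicchio recently proved a relaxation time $e^{\Theta(\sqrt N)}$ in this phase for $N$ sites [8]. Their result concerns Brownian motion on the microcanonical surface with the hopping neglected, and they leave the Hamiltonian problem open.

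Mithun, Kati, Danieli and Flach [9] studied the Hamiltonian dynamics through the times $\tau$ that the local norms spend on one side of their equilibrium value. They fitted the tail of the distribution by $\tau^{-\alpha}$ and called the dynamics *weakly* nonergodic when $\alpha\le2$. Their simulations put this regime inside the nonGibbs phase and indicated ergodic dynamics on the other side of the crossover. The same test has since been applied to related lattices [10]. *Strict* nonergodicity, a splitting of the microcanonical surface into invariant parts of positive measure, was regarded in Ref. [9] as unlikely.

Here we prove that strict nonergodicity occurs, and that it occurs almost everywhere in the density plane. To our knowledge this is the first proof of nonergodicity for long GP rings at prescribed, nonperturbative densities.

The construction stores almost all the norm in a zero temperature condensate and all the excess energy in a few adjacent sites. Their frequency is of order $\sqrt N$, so the size of the ring supplies the small parameter needed for existence and linear stability. The KAM theorem also requires a nondegeneracy condition involving all the normal modes. We verify it at very large density and carry it back by analytic continuation. Two-frequency breathers [11] and breathers on a background [12] are known objects, and extending KAM nondegeneracy by analyticity is familiar from celestial mechanics [13]. The new ingredients are estimates uniform in $N$ and a single analytic family joining arbitrary densities to a solvable limit.

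On a ring of $N$ sites, with the repulsive interaction constant scaled to one, the model is

$$i\dot\psi_m+\psi_{m+1}+\psi_{m-1}-|\psi_m|^2\psi_m=0. \tag{1}$$

It conserves

$$\mathcal A=\sum_m|\psi_m|^2,\qquad \mathcal H=\sum_m\Big[\tfrac12|\psi_m|^4-2\,\mathrm{Re}\,\bar\psi_m\psi_{m+1}\Big].$$

As in Ref. [9], put $x=\mathcal A/N$, $y=\mathcal H/N$ and $f_n=|\psi_n|^2$. The ground state line is $y_{GS}(x)=x^2/2-2x$, and the infinite temperature line $y=x^2$ separates the two phases.

Let $\Sigma(x,y)$ be the surface with given densities. The microcanonical measure $\mathbb P$ is the Liouville measure on its regular part. At regular values of $(\mathcal A,\mathcal H)$ it is finite and we normalize it; the mean of $f_n$ is then $x$ by translation invariance.

**Theorem.** *Let $\mathcal W$ be a compact subset of $\{x>0,\ y>y_{GS}(x)\}$. There are $c>0$ and $N_0$ such that for every $N\ge N_0$ the following holds, with a compact exceptional set $Z_N\subset\mathcal W$.*

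1. *For every $(x,y)\in\mathcal W$, the surface $\Sigma(x,y)$ contains a linearly stable two-frequency solution. At all times it has $f_n>c\sqrt N$ on a fixed cluster of at most 112 adjacent sites, and $f_n<x+1$ elsewhere.*
2. *If $(x,y)\notin Z_N$, the same bounds hold for all times on a union of invariant $N$-dimensional tori of positive microcanonical measure. The dynamics on $\Sigma(x,y)$ is not ergodic.*
3. *The set $Z_N$ has Hausdorff dimension at most one. It meets the line $y=x^2$ in at most countably many points.*

A countable union of null sets is null. So for almost every $(x,y)$ above the ground state, *every* sufficiently long ring is nonergodic. The same holds at all but countably many points of the infinite temperature line.

We derive the theorem from three lemmas, which are proved in the Supplemental Material.

Divide the ring into a cluster $\mathcal C$ of $K$ adjacent sites and a background $\mathcal B$ of $M=N-K$ sites, with

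$$8\le K\le112,\qquad \gcd(K,105)=\gcd(M,105)=1. \tag{2}$$

Such a $K$ exists for every $N$ by the Chinese remainder theorem, since it has to avoid at most two residues modulo each of 3, 5 and 7. We call $\mathcal B$ and $\mathcal C$ blocks. Let $T$ be the nearest neighbor hopping inside the blocks, with the two interface bonds removed.

Fix $\mu_0>-2$ with $\mu_0+2<\min_{\mathcal W}x$. For $\mu>\mu_0$ and large $\Omega$, set $\rho=\mu+3$, $\mu_m=\mu$ on $\mathcal B$, and $\mu_m=\mu+\Omega$ on $\mathcal C$. Let $\varphi$ be the positive solution of

$$\mu_m\varphi_m+(T\varphi)_m=\varphi_m^3. \tag{3}$$

For a $2\pi$-periodic function $v(s)=\sum_kv^ke^{-iks}$ write $|v|_1=\sum_k|v^k|$. Constants $C,c$ do not depend on $N$, except in the proof of Lemma 3, where $N$ is fixed.

**Lemma 1.** *There is $C_0$ such that, for all large $N$ and all $(\mu,\Omega)$ in $\mathcal D=\{\mu>\mu_0,\ \Omega>C_0\rho\}$, Eq. (1) has a solution*

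$$\psi_m=e^{-i\mu_mt}v_m(\Omega t),\qquad \varphi_m|v_m-\varphi_m|_1\le C\delta,\qquad \delta=\sqrt{\rho/\Omega}. \tag{4}$$

*The function $v$ is $2\pi$-periodic, has real Fourier coefficients, and is analytic in $(\mu,\Omega)$. If $\Omega=u\rho\sqrt N$ with $u$ in a compact subset of $(0,\infty)$, then uniformly in $\mu$,*

$$x=\mu+2+O(\rho N^{-1/4}),\qquad y=y_{GS}(\mu+2)+\tfrac12K\rho^2u^2+O(\rho^2N^{-1/4}). \tag{5}$$

This solution is periodic up to a global phase, so it has a Poincaré map. Write $\psi_m=\sqrt{A_m}\,e^{-i\theta_m}$. On a block of $n$ sites, numbered $1,\dots,n$, put

$$\theta_m=\vartheta+\sum_{j=1}^{n-1}q_je_j(m),\qquad A_m=\frac Sn+\sum_{j=1}^{n-1}p_je_j(m),\qquad e_j(m)=\sqrt{\tfrac2n}\cos\frac{\pi j(m-\frac12)}n .$$

Near the solution the phases within a block are close to each other. With $\chi=\vartheta_{\mathcal C}-\vartheta_{\mathcal B}$, the pairs $(\mathcal A,\vartheta_{\mathcal B})$, $(S_{\mathcal C},\chi)$ and $(p,q)$ are canonical coordinates there. By Eq. (4),

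$$\dot\theta_m=A_m-\sum_{n=m\pm1}\sqrt{A_n/A_m}\,\cos(\theta_m-\theta_n)=\mu_m+O(\sqrt\Omega),$$

so $\dot\chi>0$ if $C_0$ is large.

Fix $\mathcal A$ and $\mathcal H$ at their values on the solution, and drop $\vartheta_{\mathcal B}$. The return map $\mathcal P$ to the section $\chi=0$ is then a symplectic map of $(p,q)\in\mathbb R^{2N-4}$, and the solution gives a fixed point. Both are analytic in $(\mu,\Omega)\in\mathcal D$. Denote the multipliers of the fixed point by $\zeta_j^{\pm1}$, $1\le j\le N-2$.

**Lemma 2.** *Let $\Omega=u\rho\sqrt N$, with $(\mu,u)$ in a compact subset of $(\mu_0,\infty)\times(0,\infty)$. For large $N$, the linearization of $\mathcal P$ is diagonalizable and all multipliers lie on the unit circle.*

This is the linear stability meant in the theorem. For nonlinear stability, define

$$R=\prod_{l\in\mathbb Z^{N-2},\ 0<|l|_1\le4}(\zeta^l-1).$$

If $R\ne0$, complex symplectic coordinates $(z,\tilde z)$ bring $\mathcal P$, up to terms of degree four, to the Birkhoff form

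$$z_j\mapsto z_j\,\zeta_j\,e^{\sum_k\Theta_{jk}z_k\tilde z_k},\qquad \tilde z_j\mapsto\tilde z_j\,\zeta_j^{-1}e^{-\sum_k\Theta_{jk}z_k\tilde z_k}.$$

Call the fixed point *nondegenerate* if $R\neq0$ and $\det\Theta\ne0$. We use the KAM theorem in the following form [1]. *If a fixed point of a real analytic symplectic map is nondegenerate and has all multipliers on the unit circle, then each of its neighborhoods contains a set of invariant Lagrangian tori of positive Lebesgue measure.*

**Lemma 3.** *There is $r_0\ge2C_0$, independent of $N$, with the following property. Fix $N$ and let $\Omega/\mu$ range over a compact subset of $[r_0,\infty)$. Then the fixed point is nondegenerate for all sufficiently large $\mu$.*

*Proof of the theorem.* The leading terms in Eq. (5) define a homeomorphism from $\{\mu>\mu_0,\ u>0\}$ onto $\{x>\mu_0+2,\ y>y_{GS}(x)\}$. Choose a compact rectangle $\mathcal R$ in $(\mu,u)$ whose image contains $\mathcal W$ in its interior for each $K$ allowed by (2). On $\mathcal R$ the errors in Eq. (5) tend to zero uniformly. By the Brouwer degree, the exact density map on $\mathcal R$ covers $\mathcal W$ for large $N$. Lemma 2 and the bounds (4) and (S1) below then give statement 1.

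Now fix $N$. The Taylor coefficients of $\mathcal P$ up to degree three extend holomorphically to a connected complex neighborhood $\mathcal U$ of the convex set $\mathcal D$. The function $R$ is invariant under permutations and inversions of the $\zeta_j$. It is therefore a polynomial in the coefficients of the characteristic polynomial, and is holomorphic on $\mathcal U$. By Lemma 3 it is not identically zero, so $\mathcal U\setminus\{R=0\}$ is connected.

On this set the multipliers are simple and $\Theta$ is locally holomorphic. Relabeling or inverting multipliers conjugates $\Theta$ by a signed permutation matrix. Hence $\det\Theta$ is single valued and holomorphic there. By Lemma 3 it is not identically zero either.

Neither function can then vanish on an open subset of $\mathcal D$. The degenerate parameters thus form a closed subset of $\mathcal D$ that is a countable union of points and analytic arcs. Let $Z_N$ be the part of $\mathcal W$ covered by the degenerate parameters in $\mathcal R$. It is compact and has dimension at most one. Its intersection with $y=x^2$ is treated in Section E.

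If $(x,y)\in\mathcal W\setminus Z_N$, any preimage in $\mathcal R$ is nondegenerate. By Lemma 2 the KAM theorem applies. The time evolution and the global phase rotation sweep its tori into $N$-dimensional tori in $\Sigma(x,y)$. Locally $\mathbb P$ is proportional to $dp\,dq\,dt\,d\vartheta_{\mathcal B}$, with $t$ the time since the last passage through the section, so their union has positive measure. If the neighborhood in the KAM theorem is small enough, the strict bounds of statement 1 hold on this union. Its $N$ translates around the ring are then disjoint invariant sets of positive measure, which excludes ergodicity. ∎

On these tori the cluster sites never reach their equilibrium manifolds $f_n=x$. Their excursion time is infinite, and their time averaged norm exceeds the microcanonical mean by a factor of order $\sqrt N$.

The statistics of completed excursions behaves differently, as the classical argument of Kac shows [14]. At a regular value $(x,y)$, let $\nu$ be the flux of $\mathbb P$ through $\{f_n=x,\ \dot f_n>0\}$. Let $\tau_+$ be the duration of the excursion that starts at a point of this set. The flow maps $\{(z,t):0<t<\tau_+(z)\}$ injectively into $\{f_n>x\}$ and carries $\nu\times dt$ to $\mathbb P$. Therefore

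$$\int\tau_+\,d\nu\ \le\ \mathbb P(f_n>x)-\mathbb P\big(f_n(t)>x\text{ for all }t\big)\ \le\ 1. \tag{6}$$

The mean duration per piercing is finite whenever the flux is nonzero. So an equilibrium tail with $\alpha\le2$ cannot extend to infinite times in a finite ring. Reference [9] explicitly allowed for an unresolved cutoff. The nonergodicity proved here resides in the subtracted term of Eq. (6), to which no piercing contributes.

The theorem has limits. It gives no lower bound on the measure of the tori, and we expect that measure to be extremely small for large $N$. The rest of the surface may still be dominated by one ergodic component, so there is no conflict with the finite time observations of Ref. [9]. We have not made $N_0$ explicit or located $Z_N$, so statement 2 does not decide any individual simulated point. The proof is restricted to one dimension.

In summary, exact ergodicity of long GP rings fails almost everywhere in the density plane, at small and large densities and on both sides of the infinite temperature line. A crossover line in that plane can describe relaxation on a given time scale, but it does not bound a region where the microcanonical dynamics is ergodic.

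---

# Supplemental Material

## A. Static profiles

Choose $\ell$, depending only on $\mu_0$, such that $\mu_0+2\cos\frac\pi{\ell+1}>0$. On any window of $\ell$ consecutive background sites, the function

$$\Big(\mu+2\cos\frac{\pi}{\ell+1}\Big)^{1/2}\sin\frac{\pi j}{\ell+1},\qquad j=1,\dots,\ell,$$

extended by zero, is a subsolution of Eq. (3). On the cluster, windows of length one suffice. The constant $\sqrt{\mu_m+2}$ is a supersolution. Monotone iteration gives a positive solution lying above all these subsolutions.

Write Eq. (3) as

$$\varphi_m^2=\mu_m+(T\varphi)_m/\varphi_m .$$

Evaluating this at the maximum of the ratio of two positive solutions proves uniqueness. It also shows that $\varphi_m^2\ge\mu_m$. Summing it over $\mathcal B$ and using $t+1/t\ge2$ on each bond, we obtain altogether

$$\max\{\mu_m,\ c(\mu_m+3)\}\le\varphi_m^2\le\mu_m+2,\qquad \sum_{m\in\mathcal B}(\mu+2-\varphi_m^2)\le2. \tag{S1}$$

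Thus $\varphi_m^2$ is comparable to $\rho$ on $\mathcal B$ and to $\Omega$ on $\mathcal C$, and $\varphi_m^2\le2\Omega$ everywhere.

Define

$$L_-=\varphi^2-\mu_m-T,\qquad L_+=L_-+2\varphi^2 .$$

The norm of $L_-$ is at most 4 in both $\ell^2$ and $\ell^\infty$. Its off-diagonal entries are nonpositive and $L_-\varphi=0$, so $L_-\ge0$. Moreover $L_+\varphi=2\varphi^3$. Evaluating $L_+w$ where $|w_m|/\varphi_m$ is largest gives, on each block,

$$\|L_+^{-1}\|_{\ell^\infty\to\ell^\infty}\le\frac{\max\varphi}{2\min\varphi^3}\le\frac C{\max\varphi^2}. \tag{S2}$$

In particular, $\varphi$ is analytic in the parameters.

## B. Construction of the two-frequency solution

We prove Lemma 1. Substituting Eq. (4) into Eq. (1) gives

$$i\Omega v'+\mu_mv+Tv+V(s)v-|v|^2v=0. \tag{S3}$$

Here $V$ lives on the two interface bonds, with $V_{mn}=e^{is}$ and $V_{nm}=e^{-is}$ for neighboring $m\in\mathcal C$, $n\in\mathcal B$. Functions with real Fourier coefficients form a Banach algebra under $|\cdot|_1$, and they satisfy $\bar v(s)=v(-s)$.

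With $v=\varphi+w$, Eq. (S3) becomes

$$\mathcal Lw=-V\varphi-Vw+\mathcal N(w),$$

where

$$\mathcal Lw=i\Omega w'-L_-w-\varphi^2(w+\bar w),\qquad \mathcal N(w)=\varphi(2|w|^2+w^2)+|w|^2w .$$

On the mode $k=0$ we have $\mathcal L=-L_+$. On the pair of modes $\pm k\ne0$, it is $-L_-$ plus the on-site matrix

$$\begin{pmatrix}k\Omega-\varphi_m^2&-\varphi_m^2\\-\varphi_m^2&-k\Omega-\varphi_m^2\end{pmatrix}. \tag{S4}$$

The determinant is $-k^2\Omega^2$, so the inverse has norm at most $C/(|k|\Omega)$ on both blocks. The bounded term $L_-$ is absorbed by a Neumann series.

Use the norm $\|w\|=\max_m\varphi_m|w_m|_1$. The last estimate and (S2) give

$$\|\mathcal L^{-1}F\|\le C\max_m\frac{|F_m|_1}{\varphi_m},\qquad\text{and}\qquad \|\mathcal L^{-1}F\|\le\frac C\Omega\|F\|\ \text{ if }F^0=0 .$$

The function $V\varphi$ has zero mean and norm at most $C\sqrt{\rho\Omega}$. Consequently, for $\|w\|,\|\hat w\|\le1$,

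$$\|\mathcal L^{-1}V\varphi\|\le C\delta,\qquad \|\mathcal L^{-1}Vw\|\le\frac{C\|w\|}{\sqrt{\rho\Omega}}\le C\delta\|w\|,$$

$$\|\mathcal L^{-1}(\mathcal N(w)-\mathcal N(\hat w))\|\le C(\|w\|+\|\hat w\|)\,\|w-\hat w\| .$$

For large $C_0$, the equation for $w$ is therefore a contraction on a ball of radius $O(\delta)$. This proves Eq. (4). The linearization of (S3) at the solution is invertible from the space with $\sum_k(1+|k|)|w^k|<\infty$ to the original one. The implicit function theorem gives analyticity in $(\mu,\Omega)$.

On both blocks, Eq. (4) implies

$$\big|v_m^2-\varphi_m^2\big|_1+\big||v_m|^2-\varphi_m^2\big|_1\le C\delta. \tag{S5}$$

By (S1), the background profile has norm $M(\mu+2)+O(1)$. By Eq. (3) and (S1), its energy is

$$\mu\sum\varphi_m^2-\tfrac12\sum\varphi_m^4=M\,y_{GS}(\mu+2)+O(\rho).$$

Replacing $\varphi$ by $v$ changes these by $O(N\delta)$ and $O(N\rho\delta)$. The cluster and the interface contribute norm $O(\Omega)$ and energy $K\Omega^2/2+O(\rho\Omega)$. For $\Omega=u\rho\sqrt N$ we have $\delta=O(N^{-1/4})$, and Eq. (5) follows. ∎

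## C. Floquet multipliers

We prove Lemma 2. Here $\rho$ is bounded and $\Omega$ is comparable to $\sqrt N$. We count real Floquet exponents by following the eigenvalues of a Hermitian matrix, in the spirit of Ref. [15].

### Reduction to a finite matrix

Perturb $v$ by $z$ and look for solutions of the complexified linear equations of the form $(z,\bar z)=e^{-i\lambda t}(z_+,z_-)(\Omega t)$, with $z_\pm$ periodic. They are the null vectors of $\mathbb L-\lambda\sigma_3$, where $\sigma_3=\mathrm{diag}(1,-1)$ and

$$\mathbb L=\begin{pmatrix}-i\Omega\partial_s+Y&v^2\\ \bar v^2&i\Omega\partial_s+\bar Y\end{pmatrix},\qquad Y=2|v|^2-\mu_m-T-V .$$

This operator is self-adjoint on $L^2(\mathbb R/2\pi\mathbb Z;\mathbb C^{2N})$.

Let $\Pi$ be the average over $s$ and $Q=1-\Pi$. By (S1) and (S5), $\mathbb L$ differs by a uniformly bounded operator from an on-site operator with constant coefficients. The Fourier blocks of the latter are the matrices (S4), up to sign. Hence $\|Q\mathbb L\Pi\|\le C$. Also, for $0\le\lambda\le\lambda_*=5\sqrt\Omega$, the operator $Q(\mathbb L-\lambda\sigma_3)Q$ has an inverse of norm at most $C/\Omega$.

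The kernel of $\mathbb L-\lambda\sigma_3$ is thus mapped isomorphically by $\Pi$ onto the kernel of the Hermitian $2N\times2N$ matrix

$$\mathcal M(\lambda)=\Pi(\mathbb L-\lambda\sigma_3)\Pi-E(\lambda),\qquad E(\lambda)=\Pi\mathbb LQ\,[Q(\mathbb L-\lambda\sigma_3)Q]^{-1}Q\mathbb L\Pi .$$

In the variables $\xi=(z_++z_-)/\sqrt2$ and $\eta=(z_+-z_-)/\sqrt2$, its quadratic form is

$$\xi^\dagger L_+\xi+\eta^\dagger L_-\eta-2\lambda\,\mathrm{Re}\,\xi^\dagger\eta+O(\delta)(|\xi|^2+|\eta|^2). \tag{S6}$$

Take $\lambda=\lambda_*$ and $\xi=\eta/\sqrt\Omega$. Since $L_+\le4\Omega+4$ and $L_-\le4$, the form is at most $(-2+o(1))|\eta|^2$. So **$\mathcal M(\lambda_*)$ has at least $N$ negative eigenvalues.**

### Positivity at zero frequency

The operator $\mathbb L$ has real matrix elements in the Fourier basis, and it commutes with $(z_+,z_-)(s)\mapsto(z_-,z_+)(-s)$. Therefore $\mathcal M(0)=\mathcal M_+\oplus\mathcal M_-$, with real symmetric blocks acting on $\xi$ and $\eta$. By (S6), $\mathcal M_+\ge2\min\varphi^2-C\delta>0$.

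The bound (S6) is too weak for $\mathcal M_-$, because the lowest nonzero eigenvalues of $L_-$ are of order $N^{-2}$. We use symmetry and locality instead.

Phase rotation and time translation give the periodic solutions $z=iv$ and $z=-i\mu_mv+\Omega v'$. Their averages show that $\mathcal M_-$ annihilates $v^0_m$ and $\mu_mv_m^0$. Since $\Omega\ne0$,

$$\mathcal M_-(v^0\mathbf 1_{\mathcal B})=\mathcal M_-(v^0\mathbf 1_{\mathcal C})=0, \tag{S7}$$

where $v_m^0=\varphi_m(1+O(\delta))>0$.

Let $d(m,n)$ be the distance on the ring. Expand $(Q\mathbb LQ)^{-1}$ in powers of the hopping around its on-site part, whose inverse is $O(1/\Omega)$. The $(m,n)$ block is then bounded by $(C/\Omega)^{d(m,n)+1}$. The two outer factors of $E(0)$ have range one, and $V$ has zero mean. Hence, for $m\ne n$,

$$\big|(\mathcal M_-)_{mn}+T_{mn}\big|\le(C/\Omega)^{\max\{1,\,d(m,n)-1\}}. \tag{S8}$$

Between two disjoint arcs there are at most $2j$ pairs of sites at distance $j$. The sum of (S8) over two such arcs is therefore $O(\Omega^{-1})$. It is $O(\Omega^{-3})$ if the arcs are at distance at least four.

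Each of the $N-2$ internal bonds $b=(m,m+1)$ cuts its block into two arcs. Choose one of them, $I_b$, and set

$$g_b=\frac{v^0\mathbf 1_{I_b}}{\sqrt{v^0_mv^0_{m+1}}},\qquad \Gamma_{bb'}=g_b\cdot\mathcal M_-g_{b'} .$$

The vectors $g_b$ are linearly independent and have bounded entries. By (S7), choosing the other arc only changes the sign of $g_b$ modulo the kernel. We may therefore choose the arcs separately when estimating each entry of $\Gamma$.

* For $b=b'$, use complementary arcs in the two factors. The term $T$ contributes exactly one, so $\Gamma_{bb}=1+O(\Omega^{-1})$.
* For $b\ne b'$ in the same block, use the two outer arcs. Then $T$ does not contribute and $\Gamma_{bb'}=O(\Omega^{-1})$. If at least three sites lie between the bonds, the arcs are at distance at least four in both directions, because the other block has at least eight sites. Then $\Gamma_{bb'}=O(\Omega^{-3})$.
* For $b$ in $\mathcal B$ and $b'$ in $\mathcal C$, again $\Gamma_{bb'}=O(\Omega^{-1})$. Suppose both arcs of $b$ have at least three sites. Use the shorter arc of $b'$, and the arc of $b$ that touches the other arc of $b'$. The chosen arcs are separated by at least three sites on either side, so $\Gamma_{bb'}=O(\Omega^{-3})$.

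In each row, all but at most $K+4$ off-diagonal entries are $O(\Omega^{-3})$. Thus

$$\sum_{b'\ne b}|\Gamma_{bb'}|\le\frac C\Omega+\frac{CN}{\Omega^3}=O(N^{-1/2}). \tag{S9}$$

This step is the reason for using a cluster of several sites: the coupling through it must be small compared with $1/N$. For large $N$ the matrix $\Gamma$ is diagonally dominant, hence positive definite. So **$\mathcal M(0)$ has at least $2N-2$ positive eigenvalues.**

### Counting the multipliers

Order the eigenvalues of $\mathcal M(\lambda)$ increasingly. They are continuous in $\lambda$. Those numbered $3,\dots,N$ are positive at $0$ and negative at $\lambda_*$, so each vanishes at some $\lambda_j\in(0,\lambda_*)$. If several $\lambda_j$ coincide, the kernel has at least the corresponding dimension.

We obtain $N-2$ independent Floquet solutions with multipliers $e^{-2\pi i\lambda_j/\Omega}$. These lie in the open lower half of the unit circle, since $\lambda_*<\Omega/2$. Complex conjugation gives $N-2$ more in the upper half.

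The spectrum of the full monodromy matrix consists of the multipliers of $\mathcal P$ and four eigenvalues equal to one, which come from the two symmetries and their conserved quantities. The $2N-4$ eigenvectors just found therefore diagonalize the linearization of $\mathcal P$. ∎

## D. Twist at large density

We prove Lemma 3. In this section $N$ is fixed.

### Reduction to two rotor chains

Put $r=\Omega/\mu$, $h=\mu^{-1/2}$ and $A_m=\mu_m+P_m/h$. Let $a_m=\mu_m/\mu$, which equals $1$ on $\mathcal B$ and $1+r$ on $\mathcal C$. We now write $p$ for the cosine components of $P$, and set $S=\sum_{\mathcal C}P_m$. This rescaling multiplies the symplectic form by a constant and does not affect nondegeneracy.

At fixed $\mathcal A$,

$$h^3\mathcal H=\mathrm{const}+rS+h\Big[\tfrac12|P|^2-2\sum_m\sqrt{(a_m+hP_m)(a_{m+1}+hP_{m+1})}\,\cos(\theta_m-\theta_{m+1})\Big].$$

By (S1) and (S5), the solution has $P=O(h)$. It crosses the section at $t=0$, where all $v_m$ are positive, so the fixed point has $q=0$ and $p=O(h)$.

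On the level set of the solution, solve for $S$ and use $\chi$ as time. The new Hamiltonian is

$$-S=\mathrm{const}+\frac hr\Big[\tfrac12|p|^2-2\sum_m\sqrt{a_ma_{m+1}}\cos(\theta_m-\theta_{m+1})\Big]+O(h^2),$$

uniformly on a fixed complex neighborhood of $p=q=0$. The two interface cosines have zero average over $\chi$. With $\epsilon=2\pi h/r$, it follows that

$$\mathcal P=\mathrm{id}+\epsilon X_{\bar H}+O(h^2),\qquad \bar H=\tfrac12|p|^2+\sum_{\text{internal bonds}}2a_m\big[1-\cos(\theta_m-\theta_{m+1})\big],$$

where $X_{\bar H}$ is the Hamiltonian vector field of $\bar H$. This Hamiltonian describes two uncoupled rotor chains with free ends.

Shift the fixed point to the origin. The 3-jets of symplectic maps fixing the origin form a finite dimensional Lie group, whose Lie algebra consists of Hamiltonians with terms of degrees two to four. Taking the logarithm near the identity shows that the 3-jet of $\mathcal P$ is that of the time-$\epsilon$ flow of $\bar H_{\le4}+O(h)$. Here $\bar H_{\le4}$ is the quartic Taylor polynomial of $\bar H$.

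Birkhoff coefficients are continuous away from resonances. It therefore suffices to show that $\bar H$ has no resonance of order at most four and has a nondegenerate quartic normal form. The calculation parallels the one for Fermi–Pasta–Ulam chains [16].

### Absence of resonances

A block of $n\in\{M,K\}$ sites with spring constant $\kappa=2a_m$ has frequencies

$$\omega_j=2\sqrt\kappa\,\sin\frac{\pi j}{2n},\qquad 1\le j<n .$$

We use Mann's theorem [17]. *If $k$ roots of unity satisfy a linear relation with nonzero rational coefficients and no vanishing proper subsum, then the order of each of their ratios divides the product of the primes up to $k$.*

A relation $\sum l_j\omega_j=0$ with $0<|l|_1\le4$ is a relation among at most eight distinct roots of unity $e^{\pm i\pi j/2n}$. Take a minimal vanishing subsum. The ratio of two of its roots has order dividing $\gcd(4n,210)$, which equals 2 by (2). The ratio is thus $-1$. This is impossible, because all these roots have positive real part.

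So neither block has a resonance on its own. Since $K\le112$, every nontrivial combination of cluster frequencies of order at most four has modulus at least $c\sqrt{1+r}$, with an absolute constant $c$. Every such combination of background frequencies has modulus at most $8\sqrt2$. For $r\ge r_0$, with $r_0$ independent of $N$, there is no mixed resonance either.

### The quartic normal form

Put $q_j=\sqrt{2J_j/\omega_j}\,\cos\alpha_j$ and $E_j=\omega_jJ_j$, where $(J_j,\alpha_j)$ are the harmonic actions and angles. Then

$$\theta_{b+1}-\theta_b=-\sum_j\sqrt{2E_j/\kappa}\;F_j(b)\cos\alpha_j,\qquad F_j(b)=\sqrt{2/n}\,\sin\frac{\pi jb}n .$$

There are no cubic terms. The quartic normal form is the angular average of $-\frac\kappa{24}\sum_b(\theta_{b+1}-\theta_b)^4$. We use

$$\Big\langle\Big(\sum_jc_j\cos\alpha_j\Big)^4\Big\rangle=\tfrac34\Big(\sum_jc_j^2\Big)^2-\tfrac38\sum_jc_j^4,\qquad \sum_bF_j^2F_k^2=\frac1n\Big(1+\tfrac12\delta_{jk}+\tfrac12\delta_{j+k,n}\Big).$$

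The average is

$$-\frac1{32\kappa n}\Big[4\Big(\sum_jE_j\Big)^2-\sum_jE_j^2+2\sum_jE_jE_{n-j}-E_{n/2}^2\Big], \tag{S10}$$

with the last term absent for odd $n$.

The quadratic form in brackets splits under the reflection $j\mapsto n-j$. On antisymmetric vectors it equals $-3\sum E_j^2$. On symmetric vectors it equals $4(\sum E_j)^2+\sum_{j\ne n/2}E_j^2$, which is positive definite. So it is nondegenerate for every $n$. The normal form of $\bar H$ is the sum of the forms (S10) for the two blocks, and is nondegenerate as well. All estimates are uniform for $r$ in compact sets. ∎

## E. The infinite temperature line

It remains to show that $Z_N$ meets $y=x^2$ in a countable set.

Section B also applies to complex $\Omega$ with $|\arg\Omega|<\pi/4$, after enlarging $C_0$. We allow complex Fourier coefficients and interpret $\bar v(s)$ as $v(-s)$. The cluster profile is obtained by contraction from $\varphi_m^2=\mu_m+(T\varphi)_m/\varphi_m$. It satisfies $\varphi_m^2=\mu_m+O(1)$, so $L_+=2\mu_m+O(1)$ on the cluster. All other estimates hold with absolute values.

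The densities are polynomials in $v(0)$. They are therefore holomorphic in $u$ and obey Eq. (5) on a complex neighborhood of any fixed compact interval of positive $u$. Uniformly in $\mu>\mu_0$,

$$\frac{y-x^2}{\rho^2}=\frac{Ku^2}2-\gamma(\mu)+O(N^{-1/4}),\qquad \gamma(\mu)=\frac{(\mu+2)^2/2+2(\mu+2)}{(\mu+3)^2}.$$

The function $\gamma$ lies between two positive constants. Choose the interval to contain, in its interior, the $u$-range of $\mathcal R$ and the closure of the set of values $\sqrt{2\gamma/K}$. For large $N$, Rouché's theorem gives exactly one zero $u(\mu)$ in the complex neighborhood. It is simple and real, and hence analytic in $\mu\in(\mu_0,\infty)$.

Every parameter in $\mathcal R$ with $y=x^2$ thus lies on the single analytic curve $\Omega=u(\mu)\rho\sqrt N$. As $\mu\to\infty$ along this curve, $\Omega/\mu$ stays in a compact subset of $[r_0,\infty)$, provided $N$ is large. By Lemma 3 the curve contains nondegenerate points.

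Repeat the continuation argument of the main text in the single variable $\mu$. The zeros of $R$ on the curve are isolated, and so are the zeros of $\det\Theta$ in their complement. The degenerate points on the curve are therefore countable, which completes statement 3. ∎
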